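\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb, mathtools, mathrsfs, bm, a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\newtheorem*{theor3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ii}{{\bm i}}
\newcommand{\jj}{{\bm j}}
\newcommand{\kk}{{\bm k}}
\newcommand{\ee}{{\bm e}}
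\newcommand{\tr}{{\rm tr}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\mito}{mitosis}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title[Semi-toric degenerations for arbitrary reduced words]{Combinatorics of semi-toric degenerations of Schubert varieties for arbitrary reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the toric degeneration of a flag variety given by a string polytope, each Schubert variety breaks into toric components.
These have been described for one reduced word in type $A$, by pipe dreams, and for one in type $C$, by skew pipe dreams.
We describe them in every Lie type and for every reduced word.
The Weyl group element of a face of the string cone is read from the trails that vanish on it.
The components are generated by ladder moves from one explicit face, and also, without repetition, by mitosis operators.
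These descriptions hold for the Demazure crystals of all symmetrizable Kac--Moody algebras.
As an application, we show that semi-toric limits of Richardson varieties are arithmetically Cohen--Macaulay.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

One way to make Schubert calculus combinatorial is to replace Schubert varieties by unions of faces of a polytope.
Let $G$ be a simply-connected semisimple group with Weyl group $W$, let $\ii$ be a reduced word for the longest element $w_0$, and let $\lambda$ be a regular dominant weight.
Caldero \cite{Cal} degenerated the flag variety $G/B$ to the toric variety of the string polytope $\Delta_\ii(\lambda)$.
Morier-Genoud \cite{Mor} showed that Schubert varieties $X_w$, opposite Schubert varieties $X^v$, and their intersections then degenerate to unions of toric varieties given by faces of $\Delta_\ii(\lambda)$.
For $X^v$, Fujita \cite{Fuj} found these faces for all $G$ and $\ii$: they correspond to the reduced subwords of $\ii$ for $v$.
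The degeneration does not treat $X_w$ and $X^v$ symmetrically, and to our knowledge the faces for $X_w$ have been described only for the standard words in types $A$ and $C$.
The aim of this paper is to find them in general.

We recall the two known cases.
The faces for $X_w$ all contain the origin, so they may be viewed as faces of the string cone $\cC$.
Write $\sM(w)$ for the set of the maximal ones.
In type $A$, the set $\sM(w)$ consists of reduced Kogan faces \cite{KoM, KST, Fuj}, that is, of reduced pipe dreams.
These are generated by the ladder moves of Bergeron--Billey \cite{BerBil} and by the mitosis of Knutson--Miller \cite{KnM, Mil}.
In type $C$, the faces of $\cC$ are the skew pipe dreams of Kiritchenko \cite{Kir}.
Building on \cite{Fuj}, Fujita--Nishiyama \cite{FN} identified $\sM(w)$ by a path model, and proved that it is generated by symplectic ladder moves and by skew mitosis.
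In both cases $\cC$ is simplicial, and the arguments work with subsets of a fixed diagram.
A general string cone is not simplicial, and no such diagram is available.

We work with a symmetrizable Kac--Moody algebra $\mathfrak g$, an element $y \in W$, and a reduced word $\ii = (i_1, \ldots, i_N)$ for $y$.
The geometric situation above is the case where $\mathfrak g$ is finite-dimensional and $y = w_0$.
For $w \leq y$, the string parameters of the Demazure crystal $\cB_w(\infty)$ generate a closed cone $\cC_w \subseteq \cC = \cC_y$, and $\sM(w)$ is the set of maximal faces of $\cC$ inside $\cC_w$.
Our paths are the trails of Berenstein--Zelevinsky \cite{BZ} in a module of regular highest weight $\mu$ over the Langlands dual algebra.
A trail $\pi$ starts at $\mu$, ends at a weight $\gamma(\pi)$, and carries a linear form $d_\pi$ on $\R^N$.

\begin{theor1}[see Theorem \ref{t:path}]
Let $F$ be a face of $\cC$.
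Among the endpoints of the trails $\pi$ such that $d_\pi$ vanishes on $F$, there is a highest one, and it has the form $w_F^{-1}\mu$ with $w_F \in W$.
For every $w \leq y$, we have
\[
\cC_w = \bigcup_{w_F \leq w} F = \bigcup_{\gamma(\pi) = w^{-1}\mu} \{a \in \cC \mid d_\pi(a) = 0\},
\]
and $\sM(w)$ consists of the faces $F$ with $w_F = w$ and $\dim F = \ell(w)$.
\end{theor1}

In Section \ref{s:moves}, we define ladder moves and two operators $M_i$ and $\mito_i$ on the faces of any string cone.
Their definitions use only the cone and the Cartan matrix.
Let $D(w)$ be the face on which all coordinates outside the leftmost reduced subword of $\ii$ for $w$ vanish, and $\sL(D(w))$ the set of faces reached from it by ladder moves.

\begin{theor2}[see Theorem \ref{t:mitosis}]
Let $w \leq y$, and let $(j_1, \ldots, j_r)$ be any reduced word for $w$.
The set $\sM(w)$ is stable under ladder moves and their inverses, and
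\[
\sM(w) = \sL(D(w)) = M_{j_r} \cdots M_{j_1}(\{0\}) = \mito_{j_r} \cdots \mito_{j_1}(\{0\}).
\]
In the last expression, every face is produced exactly once.
\end{theor2}

For the standard word in type $C$, our moves and operators are those of \cite{FN} (Proposition \ref{p:typeC}).
Thus Theorem 2 contains \cite[Theorem 2]{FN}, and Theorem 1 extends \cite[Theorem 1]{FN} with trails in place of pipes.
The method also determines the topology of the limits.
Let $\Delta_w^v \subseteq \Delta_\ii(\lambda)$ be the union of faces attached to the Richardson variety $X_w \cap X^v$.

\begin{theor3}[see Theorem \ref{t:ball}]
For all $G$, $\ii$, and regular $\lambda$, the sets $\Delta_w^v$ with $v \leq w$ are the closed cells of a regular CW decomposition of $\Delta_\ii(\lambda)$.
The semi-toric limit of $X_w \cap X^v$ is arithmetically Cohen--Macaulay.
\end{theor3}

The proofs rest on one observation.
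Restrict a crystal operator to an interval of the word $\ii$, and regard it as a piecewise-linear flow on $\R^N$.
Then every tropicalized matrix coefficient is concave along the flow lines, so $w_F$ cannot change while a flow line crosses from one face to the next inside $\cC$.
Such a crossing is a ladder move.

Several ingredients come from earlier work.
The inequalities $d_\pi \geq 0$ for $\cC$ are due to \cite{BZ} in finite type.
The passage between crystals and positive power series goes back to Lusztig \cite{Lus}.
The rational maps that we tropicalize are the geometric crystal operators of Berenstein--Kazhdan \cite{BK1, BK2} and Nakashima \cite{Nak}, and our operators $P_i$ are the Pitman transforms of \cite{BBO} in string coordinates.
Naito--Sagaki \cite{NS} described Demazure crystals in the other standard coordinates, the Lusztig data.
Kiritchenko defined geometric versions of mitosis for parapolytopes \cite{Kir} and for Cayley sums \cite{Kir2}; ours needs neither structure.
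Chang--Enugandla--Hlavinka \cite{CEH} recently obtained a regular CW decomposition of the Gelfand--Tsetlin polytope of a Grassmannian, indexed by positroid varieties, and asked for an analog for full flag varieties.
Theorem 3 provides one.
We do not know whether the complexes $\cC_w$ are always shellable, as pipe dream complexes are.

Section \ref{s:basic} collects what we need about string cones.
Section \ref{s:moves} introduces the moves and compares them with those in type $C$.
Theorems 1, 2, and 3 are proved in Sections \ref{s:path}, \ref{s:mitosis}, and \ref{s:Richardson}, respectively.

\section{Basic definitions on string cones}\label{s:basic}

This section fixes notation and extends the crystal operators to real points.
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with linearly independent simple roots $\alpha_i$ and simple coroots $h_i$, $i \in I$, and put $c_{i,j} \coloneqq \langle \alpha_j, h_i \rangle$.
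Let $R(w)$ be the set of reduced words for $w \in W$.
We often use the lifting property of the Bruhat order: if $ws_i < w$, then
\begin{equation}\label{eq:lifting}
u \leq w \iff \min(u, us_i) \leq ws_i.
\end{equation}

Let $\cB(\infty)$ be the crystal of $U_q^-(\mathfrak g)$, with highest element $b_\infty$ and Kashiwara's involution $*$.
Write $\tilde e_i^*, \tilde f_i^*$ for the conjugates of the crystal operators $\tilde e_i, \tilde f_i$ by $*$.
The Demazure crystals $\cB_w = \cB_w(\infty)$ have the following properties \cite[Section 3]{Kas}.
They increase with $w$, we have $\cB_e = \{b_\infty\}$ and $\cB_w^* = \cB_{w^{-1}}$, each $\cB_w \cup \{0\}$ is stable under all $\tilde e_i$, and $\cB_w = \bigcup_{m \geq 0} \tilde f_i^m \cB_{s_iw}$ if $s_iw < w$.
Consequently, if $ws_i < w$, then
\begin{equation}\label{eq:Demazure}
b \in \cB_w \iff (\tilde e_i^*)^{\max} b \in \cB_{ws_i}.
\end{equation}

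Fix $y \in W$ and $\ii = (i_1, \ldots, i_N) \in R(y)$.
Extend $\ii$ to an infinite sequence in which each index occurs infinitely often.
The \emph{string} of $b \in \cB(\infty)$ is the sequence $(a_k)$ obtained by applying $\tilde e_{i_1}$ as often as possible ($a_1$ times), then $\tilde e_{i_2}$ as often as possible ($a_2$ times), and so on.
It vanishes after the $N$-th place if and only if $b \in \cB_y$, and then we denote it by $\Phi_\ii(b) \in \Z^N$.
Set
\[
\sigma_k(a) \coloneqq a_k + \sum_{l > k} c_{i_k, i_l} a_l.
\]
Kashiwara's embedding theorem (\cite[Section 2.2]{Kas}, \cite[Section 2.4]{NZ}) says that $b$ is determined by its string, and that $\tilde e_i^*, \tilde f_i^*$ act as follows.
Consider the maximum of $\sigma_k(a)$ over all $k$ with $i_k = i$.
The operator $\tilde f_i^*$ adds $1$ to $a_k$ at the first maximizer.
The operator $\tilde e_i^*$ subtracts $1$ at the last maximizer if the maximum is positive, and gives $0$ otherwise.

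For $w \leq y$, let $\cC_w = \cC_{\ii, w}$ be the closure of $\R_{\geq 0}\Phi_\ii(\cB_w)$ in $\R^N$.
The \emph{string cone} $\cC = \cC_\ii \coloneqq \cC_y \subseteq \R^N_{\geq 0}$ is a rational convex polyhedral cone \cite{Lit}; this is also part of Theorem \ref{t:path} below.
Let $\sM(w)$ be the set of faces of $\cC$ that are maximal among the faces contained in $\cC_w$.
The relative interior of a face $F$ is denoted by $F^\circ$, and the unit vectors of $\R^N$ by $\ee_1, \ldots, \ee_N$.

Put $K_i \coloneqq \{k \leq N \mid i_k = i\}$.
For $k, l \in K_i$, the value $\sigma_k(\ee_l)$ is $2$, $1$, or $0$ according as $k < l$, $k = l$, or $k > l$.
We add a symbol $\infty$, larger than all indices, with $\sigma_\infty \coloneqq 0$, and set
\[
\varepsilon_i(a) \coloneqq \max\{\sigma_k(a) \mid k \in K_i \cup \{\infty\}\}.
\]

Let $\K$ be the field of Hahn series with complex coefficients and real exponents, and $\val$ its valuation.
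Let $\K_+$ be the set of series whose lowest coefficient is a positive real number.
On $\K_+$, the valuation turns sums into minima.
For $a \in \R^N$, put $\T_a \coloneqq \{t \in \K_+^N \mid \val t = a\}$.
An \emph{$i$-interval} is a set $J = K_i \cap [p, q]$ with $p \leq q$ in $K_i$.
Given $J$, $t \in \K_+^N$, and $z \in \K_+$, we write
\[
\Pi_k \coloneqq \prod_{l > k} t_l^{c_{i, i_l}}, \quad
T_k \coloneqq \frac{1}{t_k \Pi_k}, \quad
S \coloneqq \sum_{l \in J} T_l, \quad
A_k \coloneqq \sum_{l \in J,\ l < k} T_l + z \sum_{l \in J,\ l \geq k} T_l,
\]
and define $\theta_J^z(t) \in \K_+^N$ by $\theta_J^z(t)_k \coloneqq t_k A_k / A_{k+1}$.
For $t \in \T_a$ and $k \in J$, we have $\val T_k = -\sigma_k(a)$.
The valuation of $\theta_J^z(t)$ depends only on $a$ and $m \coloneqq \val z$, and we denote it by $f_J^m(a)$.
This is a continuous, positively homogeneous function of $(m, a)$.

\begin{lem}\label{l:flow}
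Let $J$ be an $i$-interval, and $a \in \R^N$.
\begin{enumerate}
\item We have $f_J^{m'} f_J^m = f_J^{m+m'}$, and $\theta_J^z$ maps $\T_a$ bijectively onto $\T_{f_J^m(a)}$ if $\val z = m$.
\item We have $\max_{k \in J} \sigma_k(f_J^m(a)) = m + \max_{k \in J} \sigma_k(a)$.
\item Let $k$ and $l$ be the first and the last element of $J$ at which $\sigma_\bullet(a)$ is maximal on $J$.
Then $f_J^m(a) = a + m\ee_k$ and $f_J^{-m}(a) = a - m\ee_l$ for small $m \geq 0$.
If $a \in \Z^N$, this holds for $0 \leq m \leq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k \in J$, the map $\theta_J^z$ replaces $T_k$ by $T_k S^2/(A_kA_{k+1})$.
Since $A_k - A_{k+1} = (z-1)T_k$, the partial sums telescope.
The sum of the $T_l$ with $l \geq k$ is multiplied by $S/A_k$, the sum of those with $l < k$ by $S/(zA_k)$, and $S$ by $1/z$.
This gives $\theta_J^{z'}\theta_J^z = \theta_J^{zz'}$, and hence (1) and (2).
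For (3), let $M$ be the maximum.
If $\val z = m \geq 0$ is in the stated range, then $\val A_j$ equals $m - M$ for $j \leq k$ and $-M$ for $j > k$.
If $\val z = -m$, then it equals $-m - M$ for $j \leq l$ and $-M$ for $j > l$.
\end{proof}

Write $f_i^m \coloneqq f_{K_i}^m$ and $P_i(a) \coloneqq f_i^{-\varepsilon_i(a)}(a)$; if $K_i = \emptyset$, then $P_i$ is the identity.
By Lemma \ref{l:flow}, a point $a \in \Z^N$ is a string if and only if $P_i(a)$ is one, and on strings $P_i$ acts as $(\tilde e_i^*)^{\max}$.
Hence \eqref{eq:Demazure} shows that for $w \leq y$, $(j_1, \ldots, j_r) \in R(w^{-1})$, and $a \in \Z^N$,
\begin{equation}\label{eq:Pitman}
a \in \Phi_\ii(\cB_w) \iff P_{j_r} \cdots P_{j_1}(a) = 0.
\end{equation}

\section{Ladder moves and mitosis operators}\label{s:moves}

We now define the operations of Theorem 2 and check that they generalize those on skew pipe dreams.
Open subsets of a face are understood in the relative topology.

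\begin{defi}\label{d:ladder}
Let $k < l$ be in $K_i$, and let $E, E'$ be faces of $\cC$ with a common facet $R$.
We call $E \to E'$ a \emph{ladder move} of color $i$ and type $(k, l)$ if $\sigma_k = \sigma_l$ on $R$ and there is $a \in R^\circ$ such that
\begin{itemize}
\item $\sigma_m(a) \leq \sigma_k(a)$ for all $m \in K_i$ with $k < m < l$;
\item $a - \epsilon\ee_l \in E^\circ$ and $a + \epsilon\ee_k \in (E')^\circ$ for small $\epsilon > 0$.
\end{itemize}
\end{defi}

The hyperplane $\sigma_k = \sigma_l$ cuts $R$ out of both faces.
Moreover, $\spn E = \spn R + \R\ee_l$ and $\spn E' = \spn R + \R\ee_k$.
Since a face is the intersection of $\cC$ with its span, either of $E, E'$ together with the type determines the other.

\begin{defi}\label{d:mitosis}
Let $F$ be a face of $\cC$, and $i \in I$.
\begin{enumerate}
\item We denote by $\tp_i(F)$ the largest $k \in K_i \cup \{\infty\}$ such that $\sigma_k = \varepsilon_i$ on a nonempty open subset of $F$.
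\item The face $F$ is \emph{$i$-fertile} if $\tp_i(F) = \infty$ and $\sigma_k$ vanishes on $F$ for some $k \in K_i$.
Taking the least such $k$, we let $\exp_i(F)$ be the smallest face containing $\cC \cap (\spn F + \R\ee_k)$.
\item A ladder move $E \to E'$ of color $i$ and type $(k, l)$ is \emph{principal} if $E'$ has no $i$-fertile facet, $k = \tp_i(E') < \tp_i(E)$, and $l$ is the largest possible among the ladder moves of color $i$ into $E'$ with these properties.
\item If $F$ is $i$-fertile, then $M_i(F)$ is the set of faces reached from $\exp_i(F)$ by zero or more ladder moves of color $i$, and $\mito_i(F)$ is the set of those reached by principal ones.
Otherwise both sets are empty.
\end{enumerate}
\end{defi}

Both operators extend to sets of faces by taking unions.
For $w \leq y$, let $\kk_w$ be the lexicographically first sequence of positions in $\ii$ carrying a reduced word for $w$.
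We define a face
\[
D(w) \coloneqq \{a \in \cC \mid a_k = 0 \text{ for all } k \notin \kk_w\}.
\]

\begin{prop}\label{p:typeC}
Let $\mathfrak g$ be of type $C_n$ with $c_{2,1} = -2$, and let $\ii$ be the concatenation of the blocks $(r, \ldots, 2, 1, 2, \ldots, r)$ for $r = 1, \ldots, n$.
When faces are identified with skew pipe dreams, the face $D(w)$, the ladder moves, $M_i$, and $\mito_i$ become the objects $D(w)$, $L_{p,q}$, $M_i$, and $\mito_i^\top$ of \cite[Section 3]{FN}.
\end{prop}

\begin{proof}
Put $x_k \coloneqq a_k - a_{k+1}$ if $k$ and $k+1$ lie in the same block, and $x_k \coloneqq a_k$ otherwise.
Then $\cC$ is the orthant $x \geq 0$ by \cite[Theorem 6.1]{Lit}, and a skew pipe dream marks with $+$ the $x_k$ that vanish on a face.
The two definitions of $D(w)$ agree because $\kk_w$ meets each block in an initial segment \cite[Proposition 6.3]{Fuj}.

For $k \in K_i$, we call the pair $(x_k, x_{k-1})$ the row $k$.
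In the first row, the second entry is omitted and counts as unmarked.
We write the markings of a row as $({+}{+})$, $({+}\,\cdot)$, $(\cdot\,{+})$, $(\cdot\,\cdot)$.
Adding $\ee_k$ raises the first entry of row $k$ by $1$, lowers the second by $1$, and changes no other $x_m$.
From the Cartan matrix we get
\[
\sigma_k = \sum_{m \in K_i,\ m \geq k} x_m - \sum_{m \in K_i,\ m > k} x_{m-1}.
\]
So $\sigma_k = \sigma_l$ on a face exactly when $x_k$, $x_{l-1}$, and all entries of the rows between $k$ and $l$ are marked.
A ladder move therefore changes the rows $k, l$ from $({+}\,\cdot), (\cdot\,\cdot)$ to $(\cdot\,\cdot), (\cdot\,{+})$, all rows in between being $({+}{+})$.
This is the move of \cite{FN}.
Similarly, $F$ is $i$-fertile exactly when its last row other than $({+}{+})$ is $({+}\,\cdot)$, which is condition $(\dagger)$ of \cite{FN}, and $\exp_i$ erases this mark.
Hence the operators $M_i$ agree.

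Suppose that row $l_0$ of a face is $(\cdot\,\cdot)$ and that all later rows have the second entry marked, as is the case for $\exp_i(F)$.
Taking $x_{l_0 - 1}$ large, we see that $\tp_i = l_0$.
A ladder move of color $i$ from this face has type $(k, l)$ with $l \leq l_0$.
If $l < l_0$, then $\tp_i$ remains $l_0$, and the move is not principal.
If $l = l_0$, then the result has the same form with $k$ in place of $l_0$, it has no $i$-fertile facet, and the move is principal.
Thus $\mito_i$ moves the empty row through the preceding rows until it meets one whose first entry is unmarked.
This is the rule for $\mito_i^\top$.
\end{proof}

\begin{rem}
Choose $\delta_i > 0$ with $\delta_i c_{i,j} = \delta_j c_{j,i}$.
The rescaling $a_k \mapsto \delta_{i_k} a_k$ multiplies $\sigma_k$ by $\delta_{i_k}$ if we also transpose the Cartan matrix.
It thus intertwines the operators $P_i$, and by \eqref{eq:Pitman} it identifies the cones $\cC_w$ for $\mathfrak g$ with those for its Langlands dual.
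In particular, skew pipe dreams also describe $\sM(w)$ in type $B$.
\end{rem}

\section{A path model for faces of string cones}\label{s:path}

In this section, we attach a Weyl group element to each face of $\cC$.
Let $\mathfrak g^\vee$ be the Langlands dual of $\mathfrak g$, with simple roots $h_i$, simple coroots $\alpha_i$, and Chevalley generators $\sE_i, \sF_i$.
Fix a regular dominant integral weight $\mu$ of $\mathfrak g^\vee$.
Let $V$ be the integrable module with highest weight $\mu$, and $v_{u\mu} \in V$ an extremal vector of weight $u\mu$ for $u \in W$.

A \emph{trail} is a sequence $\pi = (n_1, \ldots, n_N) \in \Z_{\geq 0}^N$ such that
\[
v_\pi \coloneqq \frac{\sF_{i_N}^{n_N}}{n_N!} \cdots \frac{\sF_{i_1}^{n_1}}{n_1!}\, v_\mu \neq 0.
\]
There are finitely many trails.
Put $\gamma_k \coloneqq \mu - \sum_{l \leq k} n_l h_{i_l}$.
The \emph{endpoint} of $\pi$ is $\gamma(\pi) \coloneqq \gamma_N$, and its linear form is
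\begin{equation}\label{eq:form}
d_\pi(a) \coloneqq \sum_k (\langle \alpha_{i_k}, \gamma_{k-1} \rangle - n_k)\, a_k = \sum_k \langle \alpha_{i_k}, \mu \rangle a_k - \sum_k n_k \sigma_k(a).
\end{equation}
Distinct trails have distinct forms.
We say that $\pi$ is \emph{tight} on a set if $d_\pi$ vanishes there.
The \emph{extremal trail} $\pi^0$, given by $n_k^0 \coloneqq \langle \alpha_{i_k}, s_{i_{k-1}} \cdots s_{i_1}\mu \rangle > 0$, has endpoint $y^{-1}\mu$ and form $0$.

\begin{thm}\label{t:path}
Let $w \leq y$.
\begin{enumerate}
\item The cone $\cC$ is defined by the inequalities $d_\pi \geq 0$ for all trails $\pi$.
\item For each face $F$, the endpoints of the trails tight on $F$ have a highest element, which is $w_F^{-1}\mu$ for a unique $w_F \leq y$.
\item The set $\cC_w$ is the union of the faces $F$ with $w_F \leq w$, and $\cC_w \cap \Z^N = \Phi_\ii(\cB_w)$.
\item Every face $F$ satisfies $\dim F \leq \ell(w_F)$, and $\sM(w) = \{F \mid w_F = w,\ \dim F = \ell(w)\}$.
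A face $F$ with $w_F < w$ and $\dim F = \ell(w) - 1$ lies in exactly one member of $\sM(w)$.
\item The set $\cC_w$ is the union of the faces $\cC \cap \{d_\pi = 0\}$ with $\gamma(\pi) = w^{-1}\mu$.
\end{enumerate}
\end{thm}

The proof occupies the rest of the section.
Until (1) is established, $\cC^\tr$ denotes the cone defined by the inequalities $d_\pi \geq 0$.
Set $x_i(s) \coloneqq \exp(s\sE_i)$ and $Z_i(t) \coloneqq t^{\alpha_i}\exp(t\sF_i)$, where $t^{\alpha_i}$ acts on the weight $\gamma$ by $t^{\langle \alpha_i, \gamma \rangle}$.
Identifying $d_\pi$ with its coefficient vector, we have
\[
\xi(t) \coloneqq Z_{i_N}(t_N) \cdots Z_{i_1}(t_1) v_\mu = \sum_\pi t^{d_\pi} v_\pi.
\]
For a linear functional $\phi$ on $V$, put $\nu_\phi(a) \coloneqq \min\{d_\pi(a) \mid \phi(v_\pi) \neq 0\}$, with $\min\emptyset = +\infty$.
The monomials $t^{d_\pi}$ are distinct, so there is no cancellation when the lowest coefficients of $t$ are generic.
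Hence
\begin{equation}\label{eq:trop}
\nu_\phi(a) = \min_{t \in \T_a} \val \phi(\xi(t)).
\end{equation}

\begin{lem}\label{l:concave}
Let $a \in \R^N$, and let $\phi$ be a linear functional on $V$.
\begin{enumerate}
\item For every $i$-interval $J$, the function $m \mapsto \nu_\phi(f_J^m(a))$ is concave.
\item We have $\nu_\phi(P_i(a)) = \min_{r \geq 0} \nu_{\phi \circ \sE_i^r}(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
A computation in $SL_2$ and the relation $[\sE_i, \sF_j] = 0$ give
\[
x_i(s)Z_i(t) = Z_i(t+s)\, x_i\Bigl(\frac{s}{t(t+s)}\Bigr), \qquad x_i(s)Z_j(t) = Z_j(t)\, x_i(st^{-c_{i,j}}) \quad (j \neq i).
\]
Let $J = K_i \cap [p, q]$, $t' \coloneqq \theta_J^z(t)$, and $b_k \coloneqq (z-1)/(A_{k+1}\Pi_k)$.
Using $A_k - A_{k+1} = (z-1)T_k$ for $k \in J$, we obtain
\begin{equation}\label{eq:pass}
x_i(b_k) Z_{i_k}(t_k) = Z_{i_k}(t'_k)\, x_i(b_{k-1}) \qquad (p \leq k \leq q).
\end{equation}
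Thus $\xi(t')$ arises from the product defining $\xi(t)$ by inserting $x_i(b_q)$ to the left of the $q$-th factor and $x_i(-b_{p-1})$ to the right of the $p$-th.
Here $b_q = (z-1)/(S\Pi_q)$ and $b_{p-1} = (1 - z^{-1})/(S\Pi_{p-1})$.
So $\phi(\xi(t'))$ is a Laurent polynomial $\sum_r g_r(t) z^r$ in $z$.
Apply Lemma \ref{l:flow}\,(1) and \eqref{eq:trop}, and minimize also over all $z \in \K_+$ of valuation $m$.
This gives
\[
\nu_\phi(f_J^m(a)) = \min_{t \in \T_a} \min_r\, (\val g_r(t) + rm),
\]
which is a minimum of affine functions of $m$.
This proves (1).

If $K_i = \emptyset$, then $\sE_i\xi(t) = 0$, and (2) is clear.
Otherwise take $J = K_i$.
Then \eqref{eq:pass} holds for all $1 \leq k \leq N$, and $x_i(b_0)$ fixes $v_\mu$.
Therefore
\[
\xi(t') = x_i(s)\,\xi(t), \qquad s = (z-1)/S.
\]
For $t \in \T_a$ and real $s > 0$, the element $z = 1 + sS$ has valuation $-\varepsilon_i(a)$, so $t' \in \T_{P_i(a)}$.
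A generic choice of $s$ proves the inequality $\leq$ in (2).
The reverse inequality is trivial if $\varepsilon_i(a) = 0$, since then $P_i(a) = a$.
If $\varepsilon_i(a) > 0$, fix $z \in \K_+$ of valuation $-\varepsilon_i(a) = \val S$.
Then $\val s = 0$ for all $t \in \T_a$, and $t'$ runs through all of $\T_{P_i(a)}$.
Now \eqref{eq:trop} gives the reverse inequality.
\end{proof}

For $a \in \cC^\tr$, let $U(a) \subseteq V$ be the span of the vectors $v_\pi$ with $\pi$ tight at $a$.
This is a sum of weight subspaces.
It is constant on the relative interior of each face $F$, and we also write it as $U(F)$.

\begin{lem}\label{l:string}
\begin{enumerate}
\item A point $a \in \R^N$ lies in $\cC^\tr$ if and only if $P_i(a)$ does.
In this case $U(P_i(a)) = \sum_{r \geq 0} \sE_i^r U(a)$.
\item If $f_J^m(a) \in \cC^\tr$ for all $m$ in an open interval, then $U(f_J^m(a))$ is constant on this interval.
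\end{enumerate}
\end{lem}

\begin{proof}
We have $a \in \cC^\tr$ if and only if $\nu_\phi(a) \geq 0$ for all $\phi$.
For such $a$, a functional $\phi$ kills $U(a)$ if and only if $\nu_\phi(a) > 0$.
Hence (1) follows from Lemma \ref{l:concave}\,(2).
A nonnegative concave function on an open interval is either identically zero or everywhere positive, so (2) follows from Lemma \ref{l:concave}\,(1).
\end{proof}

Let $V^u$ be the smallest subspace of $V$ that contains $v_{u\mu}$ and is stable under all $\sF_j$.

\begin{lem}\label{l:key}
For each $a \in \cC^\tr$, there is a unique $u \in W$ with $v_{u\mu} \in U(a) \subseteq V^u$.
The element $w_a \coloneqq u^{-1}$ has the following properties.
\begin{enumerate}
\item We have $w_{P_i(a)} = \min(w_a, w_as_i)$.
\item We have $w_a = e$ if and only if $a = 0$.
\item The cone $\cC^\tr$ has dimension $N$, and $w_a = y$ if and only if $a$ lies in its interior.
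\end{enumerate}
Moreover, every trail other than $\pi^0$ ends strictly above $y^{-1}\mu$.
\end{lem}

\begin{proof}
Let $B^\pm$ be the opposite Borel subgroups of the Kac--Moody group of $\mathfrak g^\vee$.
We use the Bruhat and Birkhoff decompositions and the projective embeddings of Schubert varieties; see \cite[Chapters VI and VII]{Kum}.
For $t \in (\C^\times)^N$, we have $Z_{i_k}(t_k) \in B^+s_{i_k}B^+$, and hence $\xi(t) \in \C^\times B^+ v_{y^{-1}\mu}$.
So all endpoints are at least $y^{-1}\mu$, and the coefficient of $v_{y^{-1}\mu}$ in $\xi(t)$ has no zero on the torus.
This coefficient is therefore a monomial, which proves the last assertion.

For $\tau \in (\C^\times)^N$ and real $\delta \to 0^+$, the vector $\xi(\tau_1\delta^{a_1}, \ldots, \tau_N\delta^{a_N})$ tends to
\[
\xi_a(\tau) \coloneqq \sum_{d_\pi(a) = 0} \tau^{d_\pi} v_\pi \neq 0.
\]
The line through $\xi_a(\tau)$ lies in the Schubert variety of $y^{-1}$.
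By the Birkhoff decomposition, $\xi_a(\tau) \in \C^\times B^- v_{u\mu} \subseteq V^u$ for some $u$.
For generic $\tau$, the weights occurring in $\xi_a(\tau)$ are exactly the weights of $U(a)$.
Hence $u\mu$ is the highest weight of $U(a)$, and $u$ is the same for all generic $\tau$.
These vectors $\xi_a(\tau)$ span $U(a)$, so $v_{u\mu} \in U(a) \subseteq V^u$.
Uniqueness holds because $\mu$ is regular.

(1) If $s_iu > u$, then $\sE_iv_{u\mu} = 0$, so $V^u$ is stable under $\sE_i$.
If $s_iu < u$, then $v_{s_iu\mu}$ is a multiple of some $\sE_i^r v_{u\mu}$, and $V^u$ lies in the $\sE_i$-stable space $V^{s_iu}$.
In both cases the claim follows from Lemma \ref{l:string}\,(1).

(2) We have $w_a = e$ exactly when the trail $(0, \ldots, 0)$ is tight at $a$, which is so for $a = 0$.
Conversely, suppose that it is tight.
Then \eqref{eq:form} becomes $d_\pi(a) = -\sum_k n_k\sigma_k(a)$.
The unit vectors are trails, so $\sigma_k(a) \leq 0$ for all $k$.
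The extremal trail gives $\sum_k n_k^0\sigma_k(a) = 0$ with all $n_k^0 > 0$.
Thus all $\sigma_k(a)$ vanish, and $a = 0$.

(3) At the first place where a trail $\pi$ differs from $\pi^0$, we have $n_k < n_k^0$.
So the first nonzero coefficient of $d_\pi$ is positive, and only $\pi^0$ is tight at a point with $a_1 \gg \cdots \gg a_N > 0$.
Hence the interior of $\cC^\tr$ is nonempty and consists of the points where only $\pi^0$ is tight.
By the last assertion of the lemma, these are the points with $w_a = y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:path}\,(1)--(3)]
Let $(j_1, \ldots, j_r) \in R(w^{-1})$ and $a \in \R^N$.
By induction on $r$, Lemma \ref{l:string}\,(1), Lemma \ref{l:key}\,(1), (2), and \eqref{eq:lifting} give
\begin{equation}\label{eq:criterion}
P_{j_r} \cdots P_{j_1}(a) = 0 \iff a \in \cC^\tr \text{ and } w_a \leq w.
\end{equation}
Next we claim that for $a \in \cC^\tr$ and any $u \in W$,
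\begin{equation}\label{eq:tight}
v_{u^{-1}\mu} \in U(a) \implies w_a \leq u.
\end{equation}
This is clear for $u = e$.
If $us_i < u$, then $v_{s_iu^{-1}\mu} \in U(P_i(a))$ by Lemma \ref{l:string}\,(1).
By induction $w_{P_i(a)} \leq us_i$, and so $w_a \leq u$.

The trail $\pi^0$ is always tight, so \eqref{eq:tight} gives $w_a \leq y$.
Put $w_F \coloneqq w_a$ for $a \in F^\circ$.
If $F' \subseteq F$, then $U(F') \supseteq U(F)$, and $w_{F'} \leq w_F$ by \eqref{eq:tight}.
Thus $\{a \in \cC^\tr \mid w_a \leq w\}$ is a union of faces of the rational cone $\cC^\tr$.
By \eqref{eq:Pitman} and \eqref{eq:criterion}, its set of lattice points is $\Phi_\ii(\cB_w)$, so it equals $\cC_w$.
The case $w = y$ shows that $\cC^\tr = \cC$.
\end{proof}

\begin{lem}\label{l:homeo}
Let $w \leq y$ and $\jj = (j_1, \ldots, j_r) \in R(w^{-1})$.
There is a positively homogeneous homeomorphism $\Theta \colon \cC_{\ii, w} \to \cC_\jj$ with $\Theta(\Phi_\ii(b)) = \Phi_\jj(b^*)$ for all $b \in \cB_w$.
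It maps $\bigcup_{u < w} \cC_{\ii, u}$ onto the boundary of $\cC_\jj$.
\end{lem}

\begin{proof}
Define continuous, positively homogeneous maps
\[
\Theta(a) \coloneqq \bigl(\varepsilon_{j_k}(P_{j_{k-1}} \cdots P_{j_1}(a))\bigr)_{1 \leq k \leq r}, \qquad \psi(m_1, \ldots, m_r) \coloneqq f_{j_1}^{m_1} \cdots f_{j_r}^{m_r}(0).
\]
By \eqref{eq:criterion}, $\psi \circ \Theta$ is the identity on $\cC_{\ii, w}$.
Hence $\Theta$ is a homeomorphism of $\cC_{\ii, w}$ onto a closed subset of $\R^r$.
The formula $\Theta(\Phi_\ii(b)) = \Phi_\jj(b^*)$ holds by the definition of strings.
Since $\cB_u^* = \cB_{u^{-1}}$, it follows that $\Theta(\cC_{\ii, u}) = \cC_{\jj, u^{-1}}$ for all $u \leq w$.
Now apply Lemma \ref{l:key}\,(3) to the word $\jj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:path}\,(4), (5)]
By Lemma \ref{l:homeo}, $\cC_w$ is a topological manifold of dimension $\ell(w)$ with boundary $\bigcup_{u < w} \cC_u$.
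So every face in $\cC_w$ has dimension at most $\ell(w)$.
If $F \in \sM(w)$, then $F^\circ$ is open in $\cC_w$, whence $\dim F = \ell(w)$ and $w_F = w$.
Conversely, a face with these two properties is maximal in $\cC_w$.
A face of codimension one in the boundary of a polyhedral manifold lies in exactly one maximal face.
This proves (4).
In particular, some trail ending at $w^{-1}\mu$ is tight on each $F \in \sM(w)$, which is one inclusion in (5).
The other is \eqref{eq:tight}.
\end{proof}

\begin{rem}\label{r:fundamental}
Trails make sense for every dominant $\mu$, and $\xi_{\mu + \mu'}(t) = \xi_\mu(t) \otimes \xi_{\mu'}(t)$ in the tensor product of the two modules.
Hence $\min_\pi d_\pi(a)$, which is never positive, and the highest tight endpoint are both additive in $\mu$.
So $\cC$ and $w_F$ can be computed from the trails in the fundamental modules.
\end{rem}

\section{Mitosis recursion for faces of string cones}\label{s:mitosis}

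Here we show that the operations of Section \ref{s:moves} generate $\sM(w)$.

\begin{thm}\label{t:mitosis}
Let $w \leq y$.
\begin{enumerate}
\item If $w < ws_i \leq y$, then
\[
\sM(ws_i) = M_i(\sM(w)) = \bigsqcup_{F \in \sM(w)} \mito_i(F).
\]
\item The set $\sM(w)$ is stable under ladder moves and their inverses, and $\sM(w) = \sL(D(w))$.
\end{enumerate}
\end{thm}

Since $\sM(e)$ consists of the single face $\{0\}$, this implies Theorem 2.
We begin with three lemmas.
Note that if $a + \epsilon v \in \cC$ for small $\epsilon > 0$, then the face having this point in its relative interior is independent of $\epsilon$ and contains $a$.

\begin{lem}\label{l:ladder}
If $E \to E'$ is a ladder move through $R$, then $U(E) = U(R) = U(E')$.
In particular, $E \in \sM(w)$ if and only if $E' \in \sM(w)$.
\end{lem}

\begin{proof}
Take $a$ as in Definition \ref{d:ladder}, and $J \coloneqq K_i \cap [k, l]$.
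By Lemma \ref{l:flow}\,(3), we have $f_J^{-\epsilon}(a) \in E^\circ$ and $f_J^\epsilon(a) \in (E')^\circ$ for small $\epsilon > 0$.
The first claim follows from Lemma \ref{l:string}\,(2), and the second from Theorem \ref{t:path}\,(4).
\end{proof}

\begin{lem}\label{l:expansion}
Let $w < ws_i \leq y$.
\begin{enumerate}
\item If $F \in \sM(w)$ is $i$-fertile, then $\exp_i(F) \in \sM(ws_i)$.
For $k$ as in Definition \ref{d:mitosis}\,(2), its span is $\spn F + \R\ee_k$, and it contains $a + \epsilon\ee_k$ for some $a \in F^\circ$ and small $\epsilon > 0$.
\item A face $E \in \sM(ws_i)$ has at most one $i$-fertile facet $F$.
If it has one, then $F \in \sM(w)$ and $E = \exp_i(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a \in F^\circ$ be a generic point of an open set on which $\varepsilon_i = 0$.
Then $k$ is the first maximizer at $a$.
So $a + \epsilon\ee_k = f_i^\epsilon(a)$, and $P_i$ sends this point to $a$.
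By Lemmas \ref{l:string} and \ref{l:key}, it lies in the relative interior of a face $E$ with $w_E \in \{w, ws_i\}$.
This face contains $F$ properly, because $\sigma_k$ does not vanish on it.
Theorem \ref{t:path}\,(4) forces $E \in \sM(ws_i)$.
Hence $\spn E = \spn F + \R\ee_k$ and $E = \exp_i(F)$.

(2) The map $P_i$ fixes a point of $F^\circ$, so $w_Fs_i > w_F$.
Since $w_F \leq ws_i$, we get $w_F \leq w$ from \eqref{eq:lifting}.
As $\dim F = \ell(w)$, we have $F \in \sM(w)$.
Only one member of $\sM(ws_i)$ contains $F$, so $E = \exp_i(F)$.
Let $F'$ be another $i$-fertile facet of $E$, with index $k'$.
By (1), we have $\sigma_{k'} \geq 0$ on $E$, with equality exactly on $F'$.
But $\sigma_{k'} \leq 0$ on an open subset of $F$.
Thus $F \subseteq F'$, and $F = F'$.
\end{proof}

\begin{lem}\label{l:entrance}
Let $w < ws_i \leq y$ and $E \in \sM(ws_i)$.
Then $k \coloneqq \tp_i(E)$ is finite.
If $E$ has no $i$-fertile facet, then there is a ladder move $E' \to E$ of color $i$ and of some type $(k, l)$ with $\tp_i(E') > k$.
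\end{lem}

\begin{proof}
In this proof, maximizers are taken in $K_i \cup \{\infty\}$.
By Lemma \ref{l:key}\,(1), $P_i$ fixes no point of $E^\circ$.
So $\varepsilon_i > 0$ on $E^\circ$, and $k$ is finite.
We use the following consequence of Lemmas \ref{l:flow} and \ref{l:string}:
\begin{itemize}
\item[$(*)$] if $a \in \cC$ and $\varepsilon_i(a) > 0$, then $f_i^m(a) \in \cC$ and $w_{f_i^m(a)} = w_a$ for all $m > -\varepsilon_i(a)$.
\end{itemize}
Indeed, all these points have the same image under $P_i$, so they lie in $\cC$, and then Lemma \ref{l:string}\,(2) applies.

By the choice of $k$, it is the last maximizer on some nonempty open subset of $E^\circ$.
Since $E^\circ$ is open in $\cC_{ws_i}$, it follows from $(*)$ and Lemma \ref{l:flow}\,(3) that $\ee_k \in \spn E$.
Hence no form $\sigma_j - \sigma_k$ with $j \in K_i$, $j < k$, vanishes on $E$.
So the open subset
\[
\Omega \coloneqq \{a \in E^\circ \mid \sigma_j(a) < \sigma_k(a) \text{ for all } j \in K_i \text{ with } j < k\}
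\]
of $E$ is nonempty.
The index $k$ is a maximizer throughout $\Omega$, since otherwise a later index would be a maximizer on an open set.

Move a point of $\Omega$ in the direction $-\ee_k$.
The differences $\sigma_j - \sigma_k$ with $j < k$ decrease, so the point stays in $\Omega$ until it reaches the relative boundary of $E$.
It does reach it, because $a_k \geq 0$ on $\cC$.
The exit points include a nonempty open subset $\Omega'$ of $R^\circ$ for some facet $R$ of $E$ with $\ee_k \notin \spn R$.
For $b \in \Omega'$, the first maximizer is $k$, and $f_i^\epsilon(b) = b + \epsilon\ee_k \in E^\circ$.
After shrinking $\Omega'$, we may assume that the last maximizer $l$ is the same for all $b \in \Omega'$.
Then $\sigma_k = \sigma_l$ on $R$.

If $l = \infty$, then $R$ is $i$-fertile, contrary to the assumption.
So $l$ is finite and $\varepsilon_i(b) > 0$.
By $(*)$, the point $b - \epsilon\ee_l = f_i^{-\epsilon}(b)$ lies in the relative interior of a face $E'$ with $w_{E'} = ws_i$.
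We have $l \neq k$, since $b - \epsilon\ee_k$ lies in $\spn E$ but not in $E$, and hence not in $\cC$.
Thus $\sigma_k - \sigma_l$ does not vanish on $E'$, and $E'$ contains $R$ properly.
Since $\dim E' \leq \ell(ws_i)$, the face $R$ is a facet of $E'$, and $E' \to E$ is a ladder move of type $(k, l)$.
Finally, $l$ is the only maximizer at $b - \epsilon\ee_l$, so $\tp_i(E') \geq l > k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mitosis}]
(1) Lemmas \ref{l:ladder} and \ref{l:expansion} give $\mito_i(F) \subseteq M_i(F) \subseteq \sM(ws_i)$ for $F \in \sM(w)$.
Let $E \in \sM(ws_i)$.
If $E$ has an $i$-fertile facet, then $E = \exp_i(F)$ for a unique $F \in \sM(w)$, and no principal move of color $i$ ends at $E$.
Otherwise $E$ is not of the form $\exp_i(F)$, and Lemma \ref{l:entrance} shows that exactly one principal move of color $i$ ends at $E$.
Following such moves backward increases $\tp_i$, so we arrive at $\exp_i(F)$ for a unique $F \in \sM(w)$.
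Hence $E$ belongs to exactly one of the sets $\mito_i(F)$.

(2) Stability is Lemma \ref{l:ladder}.
We prove $\sM(w) = \sL(D(w))$ for all words $\ii$ at once by induction on $\ell(w)$, the case $w = e$ being trivial.

By the lifting property, $\kk_w$ is found greedily from the left, and the procedure ends within the first $n$ letters exactly when $w \leq s_{i_1} \cdots s_{i_n}$.
So the last entry of $\kk_w$ is the least such $n$, and the other entries form $\kk_{ws_{i_n}}$.
The string cone of $(i_1, \ldots, i_n)$ is the face $a_{n+1} = \cdots = a_N = 0$ of $\cC$.
Passing to this word changes neither $\sM(w)$, nor $D(w)$, nor the ladder moves inside this face.
We may therefore assume that $n = N$.
Put $i \coloneqq i_N$, $w' \coloneqq ws_i$, and $\ii' \coloneqq (i_1, \ldots, i_{N-1})$.
Identify $\cC' \coloneqq \cC_{\ii'}$ with $\cC \cap \{a_N = 0\}$.
Then $\cC_{w'} \subseteq \cC'$, while no member of $\sM(w)$ lies in $\cC'$.
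For a face $H$ of $\cC'$, let $U'(H)$ be the space of Section \ref{s:path} formed with the word $\ii'$.

The trails for $\ii$ are the pairs $(\pi, m)$, where $\pi$ is a trail for $\ii'$ and $\sF_i^m v_\pi \neq 0$.
The form of $(\pi, m)$ is
\[
d_\pi(a) + (\langle \alpha_i, \gamma(\pi) \rangle - m)\, a_N.
\]
Call a face $H$ of $\cC'$ \emph{liftable} if $a + \epsilon\ee_N \in \cC$ for $a \in H^\circ$ and small $\epsilon > 0$.
This means that $\sF_i^m$ kills the weight $\gamma$ subspace of $U'(H)$ whenever $m \geq 0$ and $m > \langle \alpha_i, \gamma \rangle$.
Thus liftability depends only on $U'(H)$.

Suppose that $H$ is liftable and that $\pi$ is tight on $H$.
Then $m \coloneqq \langle \alpha_i, \gamma(\pi) \rangle \geq 0$, and $\sF_i^m v_\pi \neq 0$ by the representation theory of $\mathfrak{sl}_2$.
Hence the forms of the trails tight at $a + \epsilon\ee_N$ are exactly the forms $d_\pi$ with $\pi$ tight at $a$.
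In other words, $\cC$ near $a + \epsilon\ee_N$ is the product of $\cC'$ near $a$ with the line $\R\ee_N$.
The face $\widetilde H$ having $a + \epsilon\ee_N$ in its relative interior therefore has span $\spn H + \R\ee_N$.
For positions $k, l < N$ of the same color, $\sigma_k - \sigma_l$ vanishes on $\ee_N$.
Together with the product description and Lemma \ref{l:ladder} for $\ii'$, this shows that if $H_1 \to H_2$ is a ladder move in $\cC'$ and one of the two faces is liftable, then so are the other and their common facet, and $\widetilde H_1 \to \widetilde H_2$ is a ladder move in $\cC$.

Now let $E \in \sM(w)$.
By (1), it is reached by ladder moves from $\exp_i(F)$ for some $F \in \sM(w')$.
Since $\exp_i(F) \not\subseteq \cC'$, the index $k$ in Lemma \ref{l:expansion}\,(1) is $N$.
So $F$ is liftable, and $\widetilde F = \exp_i(F)$.
By induction, a sequence of ladder moves leads from $D(w')$ to $F$.
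It lifts to a sequence from $\widetilde{D(w')}$ to $\widetilde F$.
Also by induction, $D(w')$ has dimension $\ell(w')$, so it spans the coordinate subspace given by $\kk_{w'}$.
Hence $\widetilde{D(w')}$ spans the one given by $\kk_w$, and it equals $D(w)$.
This proves $\sM(w) \subseteq \sL(D(w))$.
As $\sM(w)$ is nonempty and stable under ladder moves in both directions, equality holds.
\end{proof}

\begin{ex}
Take $\ii = (1, 2, 3, 2, 1, 2)$ in type $A_3$.
By Remark \ref{r:fundamental}, the non-simplicial cone $\cC$ is defined by the nonnegativity of $a_4$, $a_6$, $a_5 - a_6$, and
\[
g_1 = a_1, \qquad g_2 = a_2 + a_4 - a_5, \qquad g_3 = a_2 - a_6, \qquad g_4 = a_3 - a_4 - a_6.
\]
The $g_j$ are the forms of the four trails in the vector representation that end at its third weight.
For $w = w_0s_3$, the set $\sM(w)$ consists of the facets $G_j = \cC \cap \{g_j = 0\}$, and $D(w) = G_1$.
From $\sigma_1 - \sigma_5 = g_1 - g_2$, $\sigma_4 - \sigma_6 = g_2 - g_3$, and $\sigma_2 - \sigma_4 = g_3 - g_4$, we find the ladder moves
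\[
G_1 \xrightarrow{(1,5)} G_2 \xrightarrow{(4,6)} G_3 \xrightarrow{(2,4)} G_4, \qquad G_2 \xrightarrow{(2,6)} G_4.
\]
The last move passes over position $4$, where the inequality in Definition \ref{d:ladder} is strict.
This does not happen for skew pipe dreams.
The faces $F_j = G_j \cap \{a_6 = 0\}$ for $j = 1, 2$ are $2$-fertile, with $\mito_2(F_1) = \{G_1\}$ and $\mito_2(F_2) = \{G_2, G_3, G_4\}$.
\end{ex}

\section{Semi-toric limits of Richardson varieties}\label{s:Richardson}

In this last section, $\mathfrak g$ is finite-dimensional, $y = w_0$, and $\lambda$ is a regular dominant integral weight.
Write $\lambda_i \coloneqq \langle \lambda, h_i \rangle$.
By \cite{Lit}, the string polytope is
\[
\Delta = \Delta_\ii(\lambda) = \{a \in \cC \mid \sigma_k(a) \leq \lambda_{i_k} \text{ for all } k\}.
\]
Set $\Delta_w \coloneqq \Delta \cap \cC_w$.
Let $\Delta^v$ be the set of $a \in \Delta$ such that the positions $k$ with $\sigma_k(a) = \lambda_{i_k}$ contain a reduced subword of $\ii$ for $v$, and put $\Delta_w^v \coloneqq \Delta_w \cap \Delta^v$.
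For $m \geq 1$, the lattice points of $m\Delta_w$ are the strings of the Demazure crystal $\cB_w(m\lambda)$.
Those of $m\Delta^v$ are the strings of the opposite Demazure crystal $\cB^v(m\lambda)$ by \cite[Theorem 1]{Fuj}.

By \cite{Cal, Mor}, the homogeneous coordinate ring of $X_w \cap X^v$ with respect to $\lambda$ degenerates to the toric face ring of $\Delta_w^v$.
This ring has a basis indexed by the lattice points in the cone over $\{1\} \times \Delta_w^v$.
The product of two basis elements is given by the sum of the points if they lie over a common face contained in $\Delta_w^v$, and is zero otherwise.
Since $\Delta$ agrees with $\cC$ near the origin, the components of the limit of $X_w$ correspond to the faces $F \cap \Delta$ with $F \in \sM(w)$.

\begin{thm}\label{t:ball}
For $v \leq w$, the set $\Delta_w^v$ is a closed ball of dimension $\ell(w) - \ell(v)$, and its boundary is the union of the $\Delta_{w'}^{v'}$ over the proper subintervals $[v', w']$ of $[v, w]$.
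These balls are the closed cells of a regular CW decomposition of $\Delta$.
The toric face ring of $\Delta_w^v$ is Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $\jj \in R(w_0)$.
Applying Lemma \ref{l:homeo} twice gives a positively homogeneous homeomorphism $\cC_\ii \to \cC_\jj$ that sends $\Phi_\ii(b)$ to $\Phi_\jj(b)$.
Rational points are dense in each $\Delta_w^v$, so this map matches the sets $\Delta_w^v$ for the two words.
To prove the first assertion, we may thus assume that $\ii$ begins with a reduced word $\ii' = (i_1, \ldots, i_r)$ for $w$.
Then $\cC_w = \cC_{\ii'}$.
On this cone $\sigma_k = 0 < \lambda_{i_k}$ for $k > r$, so these positions play no role.

Let $p \in \R^r$ be the point with $\sigma_k(p) = \lambda_{i_k}$ for all $k \leq r$.
For each trail $\pi \neq \pi^0$ of the word $\ii'$, formula \eqref{eq:form} and Lemma \ref{l:key} give
\[
d_\pi(p) = \langle \lambda, \gamma(\pi) - w^{-1}\mu \rangle > 0.
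\]
So $p$ is an interior point of $\cC_{\ii'}$.
In the coordinates $u_k \coloneqq \lambda_{i_k} - \sigma_k$, centered at $p$, the polytope $\Delta_w$ is the intersection of $\cC_{\ii'}$ with the orthant $u \geq 0$.
Each ray from $p$ in the orthant meets the boundary of $\cC_{\ii'}$ exactly once.
Rescaling these rays identifies $\Delta_w$ with the simplex $\{u \geq 0 \mid \sum_k u_k \leq 1\}$.
It takes $\Delta_w^v$ to the cone with apex $p$ over the subword complex $\Sigma(\ii', v)$, whose faces are the complements of the subwords of $\ii'$ containing a reduced word for $v$.
By Lemma \ref{l:key}\,(3), it takes $\bigcup_{w' < w} \Delta_{w'}^v$ to the base of this cone.

In particular, $\Delta_w^v$ is empty unless $v \leq w$, and $\Delta_w^w = \{p\}$.
For $v < w$, Knutson--Miller \cite[Theorem 3.7 and Corollary 3.8]{KnM2} proved that $\Sigma(\ii', v)$ is a ball of dimension $\ell(w) - \ell(v) - 1$ with boundary $\bigcup_{v < v' \leq w} \Sigma(\ii', v')$.
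The first assertion follows.

A point $a \in \Delta$ lies in the interior of the ball $\Delta_w^v$ exactly when $w = w_a$ and $v$ is maximal with $a \in \Delta^v$.
There is a unique such $v$, namely the Demazure product of the letters $i_k$ with $\sigma_k(a) = \lambda_{i_k}$.
So the interiors partition $\Delta$, and we obtain a regular CW decomposition.

Finally, the toric face ring of a rational pointed fan is Cohen--Macaulay if the order complex of its face poset is Cohen--Macaulay (\cite[Lemma 4.6]{Sta}; see also \cite{BBR}).
For the fan over $\Delta_w^v$, this order complex is a cone over a triangulated ball, and so it is Cohen--Macaulay.
\end{proof}

\end{document}
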